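\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{Embedded counterexamples to Choe's index conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete embedded minimal surfaces in $\R^3$ with four ends, total curvature $-4\pi d$, and Morse index at least $\frac73(d-1)$, for arbitrarily large $d$. This disproves Choe's conjecture that the index is at most $2d-1$.
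\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^3$ be a complete, connected, orientable, non-flat minimal surface of total curvature $-4\pi d$, so that $d$ is the degree of its Gauss map. The Morse index $\ind(\Sigma)$ is the maximal dimension of a space of compactly supported Lipschitz functions on which
$$
Q(f)=\int_\Sigma\left(|\nabla f|^2-|A|^2f^2\right)dA
$$
is negative definite. In 1990, Choe \cite{Choe} conjectured that
\begin{equation}\label{eq:choe}
\ind(\Sigma)\leq 2d-1;
\end{equation}
see also \cite[Section 7]{HK}. We show that this fails, even for embedded surfaces.

\begin{theorem}\label{thm:main}
For every $m\geq3$ there is a complete, connected, properly embedded minimal surface $\Sigma\subset\R^3$ of genus $3m-2$, with four ends, such that
$$
d=3m+1\qquad\text{and}\qquad\ind(\Sigma)\geq7m.
$$
\end{theorem}

The first of these surfaces has genus $7$, degree $10$, and index at least $21$. In general the index exceeds $2d-1$ by at least $m-1$, so a larger additive constant does not repair \eqref{eq:choe}.

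\begin{corollary}
If $\ind(\Sigma)\leq Cd+C'$ for all complete embedded minimal surfaces of finite total curvature with four ends, then $C\geq\frac73$.
\end{corollary}

We do not compute the exact index of our examples, or the best value of $C$.

\subsection{Related literature}

Fischer-Colbrie \cite{FC} proved that the index is finite precisely when the total curvature is, and that it then depends only on the Gauss map. Tysk \cite{Tysk} obtained $\ind(\Sigma)\leq7.69\,d$, and Ejiri--Micallef \cite{EM} improved this bound. Lower bounds were found in \cite{GNY,Ros,CM}.

Inequality \eqref{eq:choe} holds in genus zero, with equality for a generic Gauss map, by Ejiri--Kotani \cite{EK} and Montiel--Ros \cite{MR}. Equality also holds in any genus when the branch values of the Gauss map lie on a great circle \cite{MR}. It holds as well for the Costa--Hoffman--Meeks surfaces, by Nayatani \cite{Nay92,Nay93} and Morabito \cite{Mor}.

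Our surfaces are modeled on those of Traizet \cite{Tra02}, who joined horizontal planes by balanced configurations of small catenoids; see also \cite{Tra04}. The logarithmic interaction between necks is his, as is the balanced configuration formed by a ring of necks and a central one. We replace the catenoids of the ring by copies of Costa's surface \cite{Costa,HM}. Gluing constructions by PDE methods for surfaces of finite total curvature were given by Kapouleas \cite{Kap} and Yang \cite{Yang}. Costa's surface with tilted ends was used as a building block by Hauswirth--Pacard \cite{HP}, and the linear theory on a single neck is close to that of P\'erez--Ros \cite{PR}.

\subsection{Description of the strategy}

Our reading of \eqref{eq:choe} is suggested by the work of Chodosh--Gianocca \cite{CG} on free boundary minimal surfaces. They divide test functions by a positive function $r$ built from known solutions, and push the quadratic form forward by an injective projection $n$ with Jacobian $J$. The geometry is then recorded in the tensor $T=\frac{r^2}{J}\,dn\,dn^*$. In their setting Minkowski's quadratic inequality shows that the new form has one negative direction, and the three linear functions lie in its kernel.

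The simplest such form is $\int_{S^2}(|\nabla\phi|^2-2\phi^2)$, and $Q$ is its pullback by the Gauss map. Thus \eqref{eq:choe} is a version of Minkowski's inequality for branched covers. It is consistent with the following heuristic count. A surface assembled from $d$ catenoids carries $d$ copies of the form above. Each has one negative direction and two horizontal null directions, and their interaction can make only half of the latter negative. To beat this count we use a neck with a further null direction. Costa's surface has one, namely the rotation about its axis.

We place $m$ Costa surfaces on a circle of radius $1/t$ and a catenoid at the center. No projection is injective on the resulting surface, but the vertical one is injective on each of its four sheets. We transfer $Q$ to the plane sheet by sheet, obtaining a formula like that of \cite{CG}, with $r$ the vertical component of the normal. Away from the necks $T$ is nearly the identity, and the Killing fields become explicit dipoles and quadrupoles. Where \cite{CG} uses convexity to exclude negative directions, we evaluate the transferred form to order $t^2$ to exhibit them. The necks themselves supply $5m+1$. Sliding the Costa surfaces along the circle supplies $m-1$ more. Finally, each Costa surface feels a quadrupole field from the other necks. We put it in the unstable orientation, so that turning the necks supplies another $m$.

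\subsection*{AI disclosure} This paper, including its proofs, was produced by an AI model.

\section{Preliminaries}

We identify $\R^3=\C\times\R$ and write $z=x_1+ix_2=\rho e^{i\theta}$. A \emph{neck} is a catenoid with vertical axis, or Costa's surface $\cC$. Recall from \cite{Costa,HM} that $\cC$ is an embedded torus with three horizontal ends, which we number $k=1,2,3$ from bottom to top. It is invariant under the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$, and under
$$
S(z,x_3)=(iz,-x_3).
$$

Fix $R$ so large that outside $\{\rho<R/2\}$ a neck $N$ consists of graphs of functions $U_k$. We call $N\cap\{\rho\leq R\}$ its \emph{core}, and in estimates we set $\rho=R$ there. Let $\chi$ be a radial cutoff which vanishes on the core and equals $1$ for $\rho\geq2R$. All $O(\cdot)$ bounds on functions may be differentiated, each derivative contributing a factor $\rho^{-1}$.

Choose a line field transverse to $N$ which is vertical for $\rho\geq R$. Choose also a smooth measure $dx$ on $N$ which equals $dx_1dx_2$ there. We take both invariant under the symmetries of $N$. A \emph{variation} is a section $v$ of this line field, and the product of two variations means their inner product. On the graphs we identify $v$ with its vertical component. For the displaced surface $N+w$, define $\cH(w)$ by
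$$
\frac{d}{ds}\Big|_{s=0}\operatorname{Area}(N+w+sv)=-\int\cH(w)\,v\,dx
$$
for compactly supported $v$. On a graph $u=U_k+w$ we have $\cH=\Div\bigl(\nabla u/\sqrt{1+|\nabla u|^2}\bigr)$.

Let $L$ be the linearization of $\cH$ at $w$, and $L_N$ its linearization at $0$. If $N+w$ is minimal with unit normal $\nu$, and $f=\langle v,\nu\rangle$, then
\begin{equation}\label{eq:L}
v\,Lv\,dx=f(\Delta+|A|^2)f\,dA.
\end{equation}
We write $Q(v)$ for $Q(f)$ and call solutions of $Lv=0$ Jacobi fields. A Killing field gives the Jacobi field with the same normal component. On $N$, the translations and the rotation about the vertical axis give $J_1,J_2,J_3,J_\theta$. On the graphs these equal
$$
-\partial_1U_k,\qquad-\partial_2U_k,\qquad1,\qquad-\partial_\theta U_k.
$$

The next statement is classical for the catenoid, where it is the spectrum of $\Delta+2$ on $S^2$. For $\cC$ it is due to Nayatani \cite{Nay92,Nay93}.

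\begin{proposition}\label{prop:necks}
The catenoid has index $1$, and its bounded Jacobi fields are spanned by $J_1,J_2,J_3$. Costa's surface has index $5$, and its bounded Jacobi fields are spanned by $J_1,J_2,J_3,J_\theta$.
\end{proposition}

We need two more facts about $\cC$. They are verified in Appendix~\ref{app:necks}.

\begin{lemma}\label{lem:ends}
After a dilation, and a rotation by $\pi/2$ if necessary, the ends of $\cC$ satisfy
$$
U_k=a_k\log\rho+\mathrm{const}+\rho^{-2}(\beta_k\cos2\theta+\beta_k')+O(\rho^{-4}),
$$
where $(a_1,a_2,a_3)=(-1,0,1)$ and $\beta_1=\beta_3=:\beta>0$.
\end{lemma}

We keep this normalization from now on.

\begin{lemma}\label{lem:tilt}
There are Jacobi fields $\phi_1,\phi_2$ on $\cC$ such that, on the $k$th end,
$$
\phi_l=|a_k|\,x_l+O(\rho^{-1}\log\rho),\qquad l=1,2.
$$
Moreover, $\phi_1$ is even in $x_2$, and $S_*\phi_1=-\phi_2$, $S_*\phi_2=\phi_1$.
\end{lemma}

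We now describe the surfaces. Fix $m\geq3$. Constants may depend on $m$, but not on the small parameter $t>0$. Set
$$
\mu=\frac{m-1}{2},\qquad\delta=\frac1{100},\qquad\omega=e^{2\pi i/m},\qquad p_0=0,\qquad p_j=\frac{\omega^j}{t}\quad(1\leq j\leq m).
$$
Fix $\sigma>0$ so that the disks $|z-p_j|\leq4\sigma/t$ are disjoint. Let $D_m$ be the group generated by $z\mapsto\omega z$ and $z\mapsto\bar z$.

There are four \emph{sheets}, numbered $k=0,1,2,3$. A catenoid of waist radius $c$ with axis over $p_0$ joins sheets $0$ and $1$. For $j\geq1$, the neck $\omega^j\cC+p_j$ joins sheets $1,2,3$. Let $a_{jk}$ be the logarithmic growth of the $j$th neck on the $k$th sheet:
$$
(a_{0k})_{k=0}^3=(-c,c,0,0),\qquad(a_{jk})_{k=0}^3=(0,-1,0,1)\quad(j\geq1).
$$
Sheet $k$ is the graph of a function $u_k$ on the complement of the disks $|z-p_j|<R$, where $j$ runs over the necks attached to that sheet. On it, $\rho$ denotes the distance to the nearest of these $p_j$. Variations, $\cH$ and $L$ are defined as before, using the chosen line fields on the cores and the vertical direction on the sheets.

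The following proposition is proved in Appendix~\ref{app:construction}.

\begin{proposition}\label{prop:construction}
For all small $t$ there are $c=m-1+O(t)$ and a complete, properly embedded, $D_m$-invariant minimal surface $\Sigma_t$ of finite total curvature, made of four sheets and $m+1$ cores as above, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On the $k$th sheet, for $\rho\geq2R$,
$$
\nabla u_k=\sum_ja_{jk}\nabla\log|z-p_j|+O\bigl(\rho^{-3}+t\rho^{-2}\log\rho+t^{2-\delta}\rho^{\delta-1}\bigr).
$$
\item After vertical translations, $\Sigma_t$ converges smoothly on compact sets to the catenoid of waist radius $m-1$ as $t\to0$.
\item In coordinates centered at $p_m$, the region $\rho\leq\sigma/t$ around the $m$th core is $\cC+w$, where
$$
w=\mu t\phi_1+t^2\chi q+O\bigl(t^{2-\delta}\rho+t^3\rho^3\bigr).
$$
Here $q=\kappa_k\rho^2\cos2\theta$ on the $k$th end, with constants satisfying $\kappa_2=0$ and $\kappa_1+\kappa_3=-\mu$.
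\end{enumerate}
\end{proposition}

\section{Proof of the main theorem}

In this section $Q$ and $L$ refer to $\Sigma_t$. Our goal is
$$
\ind(\Sigma_t)\geq7m.
$$
We begin by transferring $Q$ to the plane, in a form resembling that of \cite[Section 3]{CG}. On a sheet with graph function $u$, let $r=(1+|\nabla u|^2)^{-1/2}$ be the vertical component of the upward normal. The vertical projection $n$ has Jacobian $J=r$. Put
\begin{equation}\label{eq:T}
T=\frac{r^2}{J}\,dn\,dn^*=r\left(I-r^2\,\nabla u\otimes\nabla u\right).
\end{equation}
This is the derivative of $p\mapsto p/\sqrt{1+|p|^2}$ at $p=\nabla u$. Hence $Lv=\Div(T\nabla v)$ on the sheets, and $T=I+O(|\nabla u|^2)$.

\begin{lemma}\label{lem:transfer}
Let $R<s\leq\sigma/t$. Let $v$ be a compactly supported Lipschitz variation which is smooth on $\{\rho\leq s\}$. Then
\begin{equation}\label{eq:transfer}
Q(v)=-\int_{\rho\leq s}v\,Lv\,dx+\int_{\rho=s}v\langle T\nabla v,\nabla\rho\rangle+\int_{\rho\geq s}\langle T\nabla v,\nabla v\rangle\,dx,
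\end{equation}
where the gradient in the middle term is taken from inside. If $v$ is smooth and $\eta$ is a compactly supported cutoff which is constant on each core, then
\begin{equation}\label{eq:cutoff}
Q(\eta v)=-\int\eta^2v\,Lv\,dx+\int v^2\langle T\nabla\eta,\nabla\eta\rangle\,dx.
\end{equation}
\end{lemma}

\begin{proof}
On a sheet, the normal component of $v$ is $f=\pm rv$. Since $(\Delta+|A|^2)r=0$, we have, with intrinsic derivatives,
$$
|\nabla f|^2-|A|^2f^2=r^2|\nabla v|^2+\Div(rv^2\nabla r).
$$
Use this identity on $\{\rho\geq s\}$. On $\{\rho\leq s\}$, integrate by parts and use \eqref{eq:L}. The boundary terms containing $\nabla r$ cancel. Changing variables by $n$ in the remaining terms gives \eqref{eq:transfer}. For \eqref{eq:cutoff}, apply the same change of variables to
$$
Q(\eta f)=-\int\eta^2f(\Delta+|A|^2)f\,dA+\int f^2|\nabla\eta|^2dA.\qedhere
$$
\end{proof}

Below, $\eta:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

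\subsection{Turning a neck}

The next proposition gives the negative directions that have no counterpart for catenoids.

\begin{proposition}\label{prop:turn}
For $1\leq j\leq m$ there is a smooth variation $\psi_j$, supported in the region $\rho\leq2t^{-3/5}$ around the $j$th core, such that
$$
Q(\psi_j)=-16\pi\beta\mu\,t^2+o(t^2).
$$
Moreover, $L\psi_j=O(t^2)$ on every region where $\rho$ is bounded.
\end{proposition}

We first evaluate two integrals on $\cC$. Let $B$ be the second derivative of $\cH$ at $\cC$, a symmetric bilinear operator. On an end,
$$
B(v,v')=\Div\bigl(DT(\nabla U_k)[\nabla v]\,\nabla v'\bigr),\qquad DT(\nabla U_k)=O(\rho^{-1}).
$$
Thus $B(\phi_1,\phi_2)=O(\rho^{-2})$. Since $\partial_\theta q$ is harmonic, we also have $L_\cC(\chi\partial_\theta q)=O(\rho^{-2})$. By Lemma~\ref{lem:ends},
\begin{equation}\label{eq:Jtheta}
J_\theta=2\beta_k\rho^{-2}\sin2\theta+O(\rho^{-4}),
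\end{equation}
so the following integrals converge absolutely.

\begin{lemma}\label{lem:integrals}
We have
$$
\int_\cC J_\theta\,B(\phi_1,\phi_2)\,dx=0,\qquad\int_\cC J_\theta\,L_\cC(\chi\partial_\theta q)\,dx=16\pi\beta\mu.
$$
\end{lemma}

\begin{proof}
The symmetry $S$ preserves $B$ and $dx$. It commutes with rotations about the vertical axis, so $S_*J_\theta=J_\theta$. By Lemma~\ref{lem:tilt}, the first integral therefore equals $\int J_\theta B(-\phi_2,\phi_1)\,dx$. This is its own negative, because $B$ is symmetric.

For the second integral, $\partial_\theta q=-2\kappa_k\rho^2\sin2\theta$. Green's formula and \eqref{eq:Jtheta} give
$$
\sum_k\lim_{\rho\to\infty}\int_0^{2\pi}\bigl(J_\theta\,\partial_\rho\partial_\theta q-\partial_\theta q\,\partial_\rho J_\theta\bigr)\rho\,d\theta=-16\pi\sum_k\beta_k\kappa_k.
$$
Finally, $\sum_k\beta_k\kappa_k=\beta(\kappa_1+\kappa_3)=-\beta\mu$.
\end{proof}

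\begin{proof}[Proof of Proposition~\ref{prop:turn}]
By symmetry we may take $j=m$. We work in coordinates centered at $p_m$, in the region $\rho\leq2s$, where $s=t^{-3/5}$.

Let $Z$ be the Jacobi field of $\Sigma_t$ given by rotation about the vertical line through $p_m$. It equals $J_\theta+O(t)$ on the core, and $J_\theta-\partial_\theta w$ on the graphs. We remove its leading growing terms by setting
$$
\psi=Z-\mu t\phi_2+t^2\chi\partial_\theta q.
$$
Since $-\partial_\theta\phi_1=\phi_2+O(\rho^{-1}\log\rho)$, Proposition~\ref{prop:construction}(iii) gives
\begin{equation}\label{eq:psi}
\psi=J_\theta+O\bigl(t\rho^{-1}\log\rho+t^{2-\delta}\rho+t^3\rho^3\bigr).
\end{equation}

Next we compute $L\psi$. In our region $w=O(t\rho)$ and $w-\mu t\phi_1=O(t^{2-\delta}\rho^2)$. Taylor expansion of $L$ in $w$, together with $L_\cC\phi_2=0$, yields
\begin{align*}
L\phi_2&=B(w,\phi_2)+O(t^2\rho^{-1})=\mu t\,B(\phi_1,\phi_2)+O(t^{2-\delta}\rho^{-1}),\\
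L(\chi\partial_\theta q)&=L_\cC(\chi\partial_\theta q)+O(t\rho^{-1}).
\end{align*}
As $LZ=0$, we obtain
\begin{equation}\label{eq:Lpsi}
L\psi=t^2G+O(t^{3-\delta}\rho^{-1}),\qquad G=L_\cC(\chi\partial_\theta q)-\mu^2B(\phi_1,\phi_2)=O(\rho^{-2}).
\end{equation}

Set $\psi_m=\eta(\rho/s)\psi$ and apply \eqref{eq:cutoff}. By \eqref{eq:Jtheta} and \eqref{eq:psi}, $\psi=O(t^{6/5})$ for $s\leq\rho\leq2s$. The last term in \eqref{eq:cutoff} is therefore $O(t^{12/5})$. The same two formulas give
$$
\int_{\rho\leq2s}|\psi-J_\theta|\,\rho^{-2}dx=O(t),\qquad\int_{\rho\leq2s}|\psi|\,\rho^{-1}dx=O(1).
$$
Hence \eqref{eq:Lpsi} and Lemma~\ref{lem:integrals} imply
$$
Q(\psi_m)=-t^2\int_\cC J_\theta\,G\,dx+o(t^2)=-16\pi\beta\mu\,t^2+o(t^2).
$$
The bound on $L\psi_m$ follows from \eqref{eq:Lpsi}.
\end{proof}

\subsection{Sliding the necks}

For horizontal translations of the necks, $Q$ reduces to the Hessian of Traizet's logarithmic interaction. We only need translations tangent to the circle.

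\begin{proposition}\label{prop:slide}
There are compactly supported Lipschitz variations $v_\xi$, depending linearly on $\xi\in\R^m$, such that $Lv_\xi=0$ on $\{\rho<t^{-3/4}\}$ and
$$
Q(v_\xi)=-\pi t^2\sum_{1\leq j<l\leq m}\frac{(\xi_j-\xi_l)^2}{\sin^2(\pi(j-l)/m)}+o(t^2)|\xi|^2.
$$
\end{proposition}

\begin{proof}
The construction is linear in $\xi$, and we estimate it for $|\xi|=1$. Put $s=t^{-3/4}$, $\tau_0=0$, and $\tau_j=i\omega^j\xi_j$ for $j\geq1$. Around the $j$th core, let $v_j$ be the Jacobi field of $\Sigma_t$ given by translation by $\tau_j$. On the sheets, $v_j=-\langle\tau_j,\nabla u_k\rangle$. On the $k$th sheet consider also the harmonic function
$$
V=-\re\sum_l\frac{a_{lk}\tau_l}{z-p_l}.
$$
On the annulus $s\leq\rho\leq2s$ around $p_j$, Proposition~\ref{prop:construction}(i) gives
\begin{equation}\label{eq:e}
\begin{aligned}
e:=v_j-V&=-\re\sum_{l\neq j}\frac{a_{lk}(\tau_j-\tau_l)}{z-p_l}+O(t^{9/4})\\
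&=e_{jk}+\re\bigl(\lambda_{jk}(z-p_j)\bigr)+O(t^{3/2}),
\end{aligned}
\end{equation}
where $e_{jk}=O(t)$ is a constant and
$$
\lambda_{jk}=\sum_{l\neq j}\frac{a_{lk}(\tau_j-\tau_l)}{(p_j-p_l)^2}=O(t^2).
$$
Extend $e$ from the circles $\{\rho=s\}$ to $\{\rho\geq s\}$ by
$$
\tilde e=\zeta e_{jk}+\eta(\rho/s)(e-e_{jk}).
$$
Here $\zeta$ decreases from $1$ to $0$, linearly in $\log\rho$, on $[s,t^{-7/8}]$, and vanishes afterwards. Since $e-e_{jk}=O(t^{5/4})$,
$$
\int_{\rho\geq s}|\nabla\tilde e|^2dx=O\bigl(t^2|\log t|^{-1}+t^{5/2}\bigr)=o(t^2).
$$

Let $v_\xi=v_j$ on the $j$th component of $\{\rho\leq s\}$, and $v_\xi=V+\tilde e$ elsewhere. Since $V=O(|z|^{-1})$ at infinity, we can cut it off so far out that the right-hand side of \eqref{eq:transfer} changes by $o(t^2)$. We suppress this cutoff in the notation.

The first term in \eqref{eq:transfer} vanishes. For $\rho\geq s$ we have $T=I+O(t^{3/2})$. The other two terms have integrands of total size $O(s^{-2})=O(t^{3/2})$, so replacing $T$ by $I$ costs $O(t^3)$. Integrating by parts with $\Delta V=0$, we find
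$$
Q(v_\xi)=\int_{\rho=s}\bigl(V\partial_\rho e-e\,\partial_\rho V+e\,\partial_\rho e\bigr)+\int_{\rho\geq s}|\nabla\tilde e|^2dx+o(t^2).
$$

Consider the circle around $p_j$ on sheet $k$. There
$$
V=-\re\frac{a_{jk}\tau_j}{z-p_j}+O(t)=O(t^{3/4}).
$$
The constant $e_{jk}$ does not contribute to $\int e\,\partial_\rho V$, because $V$ has zero flux. The term $e\,\partial_\rho e$, the remainder in \eqref{eq:e}, and the $O(t)$ part of $V$ each contribute $O(t^{9/4})$. The dipole and the linear term contribute
$$
-2\int_0^{2\pi}\re\bigl(a_{jk}\tau_je^{-i\theta}\bigr)\re\bigl(\lambda_{jk}e^{i\theta}\bigr)\,d\theta=-2\pi\re(a_{jk}\tau_j\lambda_{jk}).
$$
Summing over all circles gives
\begin{equation}\label{eq:hessian}
Q(v_\xi)=-2\pi\sum_{0\leq j<l\leq m}\Gamma_{jl}\re\left(\frac{\tau_j-\tau_l}{p_j-p_l}\right)^2+o(t^2),\qquad\Gamma_{jl}=\sum_ka_{jk}a_{lk}.
\end{equation}

For $l\geq1$ we have $\Gamma_{0l}=-c$ and $(\tau_l/p_l)^2=-t^2\xi_l^2$. For $1\leq j<l$ we have $\Gamma_{jl}=2$ and, with $\vartheta=\pi(j-l)/m$,
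$$
\frac{\tau_j-\tau_l}{p_j-p_l}=\frac t2\bigl(i(\xi_j+\xi_l)+(\xi_j-\xi_l)\cot\vartheta\bigr),
$$
so that
$$
\Gamma_{jl}\re\left(\frac{\tau_j-\tau_l}{p_j-p_l}\right)^2=t^2\left(\frac{(\xi_j-\xi_l)^2}{2\sin^2\vartheta}-\xi_j^2-\xi_l^2\right).
$$
In the sum in \eqref{eq:hessian}, the terms not involving differences add up to $(c-m+1)t^2=O(t^3)$. The other terms give the stated formula.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sigma=\Sigma_t$ with $t$ small. It is connected and has four embedded ends. Its sheets have Euler characteristics $0$, $-m$, $1-m$, $1-m$. The catenoidal core has Euler characteristic $0$, and each Costa core has $-3$. The sum is $2-6m$, so the genus is $3m-2$. By the Jorge--Meeks formula \cite{JM}, the total curvature is $2\pi(2-6m-4)$. Thus $d=3m+1$.

By Proposition~\ref{prop:necks}, we can fix a negative definite space of compactly supported smooth variations on each neck, of dimension $1$ on the catenoid and $5$ on each Costa surface. Regard their direct sum as a space $E$ of variations of $\Sigma_t$, with a fixed norm. By Proposition~\ref{prop:construction}(ii) and (iii), $Q$ is negative definite on $E$, uniformly for small $t$.

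Let $h\in E$, $\alpha\in\R^m$, and $\xi\in\R^m$ with $\sum_j\xi_j=0$. The variation $v_\xi$ is a Jacobi field near the supports of $h$ and of the $\psi_j$, so it is $Q$-orthogonal to them. The $\psi_j$ have disjoint supports, and
$$
Q(h,\psi_j)=-\int h\,L\psi_j\,dx=O(t^2)|h|.
$$
Propositions~\ref{prop:turn} and~\ref{prop:slide} now give constants $c_1,C>0$ such that
$$
Q\Bigl(h+\sum_j\alpha_j\psi_j+v_\xi\Bigr)\leq-c_1\bigl(|h|^2+t^2|\alpha|^2+t^2|\xi|^2\bigr)+Ct^2|h||\alpha|.
$$
For small $t$ the right-hand side is negative unless $(h,\alpha,\xi)=0$. Therefore
$$
\ind(\Sigma_t)\geq(5m+1)+m+(m-1)=7m.\qedhere
$$
\end{proof}

\appendix

\section{The necks}\label{app:necks}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z+i\mathbb Z$. Costa's surface has Weierstrass data $g=A_0/\wp'$ and $\wp\,d\zeta$, for a constant $A_0>0$ \cite{Costa,HM}. Thus
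$$
z=\frac12\left(\overline{\int\wp\,d\zeta}-\int g^2\wp\,d\zeta\right),\qquad x_3=\re\int g\wp\,d\zeta,
$$
with $z$ odd in $\zeta$. The middle end is at $\zeta=0$. There $z=-1/(2\bar\zeta)+O(|\zeta|^3)$ and $x_3=\mathrm{const}-\frac{A_0}4\re\zeta^2+O(|\zeta|^6)$, which gives the expansion of $U_2$.

The other ends are at the half-periods $\frac12$ and $\frac i2$, where $\wp$ takes the real nonzero values $e=\pm\wp(\frac12)$. Let $s$ be the difference between $\zeta$ and the half-period. From $\wp''=6\wp^2-2e^2$ we get
$$
\wp=e\bigl(1+2es^2+O(s^4)\bigr),\qquad\wp'=4e^2s\bigl(1+2es^2+O(s^4)\bigr).
$$
With $K=A_0^2/(32e^3)$, it follows that
$$
z=K\Bigl(\frac1s+2es\Bigr)+\frac{e\bar s}2+O(|s|^3),\qquad x_3=\frac{A_0}{4e}\log|s|+\mathrm{const}+O(|s|^4).
$$
Eliminating $s$ yields
$$
x_3=-\frac{A_0}{4e}\log\rho+\mathrm{const}+\frac{A_0K^2}{2}\,\frac{\cos2\theta}{\rho^2}+\frac{A_0K}{8\rho^2}+O(\rho^{-4}).
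$$
Changing the sign of $e$ reverses the logarithmic growth and preserves the nonzero coefficient of $\rho^{-2}\cos2\theta$. A dilation gives the statement.
\end{proof}

For the linear theory, let $\|w\|$ be the supremum of $\rho^{-\delta}$ times the scale-invariant $C^{2,1/2}$ norm of $w$ on balls of radius $\rho/10$. Define $\|f\|'$ in the same way, with the weight $\rho^{2-\delta}$ and the $C^{0,1/2}$ norm.

We use the following fact on the plane. Suppose $|f|\leq\sum_j|z-p_j|^{\delta-2}$. Then the potential $w(z)=\frac1{2\pi}\int\log\frac{|z-y|}{|y|}f(y)\,dy$ satisfies
\begin{equation}\label{eq:plane}
\Delta w=f,\qquad|w(z)-w(z')|\leq C|z-z'|^\delta,
\end{equation}
with $C$ depending only on the number of points $p_j$. Indeed, by scaling one may take $|z-z'|=1$, and then
$$
\int\Bigl|\log\frac{|z-y|}{|z'-y|}\Bigr|\,|y-p|^{\delta-2}dy
$$
is bounded independently of $p$, since $0<\delta<1$. A solution of \eqref{eq:plane} is unique up to a constant.

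\begin{lemma}\label{lem:linear}
Let $N$ be a neck, and let $\|f\|'<\infty$. Suppose $f$ is orthogonal to $J_1,J_2,J_\theta$. Then $L_Nw=f$ has a solution, depending linearly on $f$, with $\|w\|\leq C\|f\|'$.

If in addition $f=O(\rho^{\delta-4})$ and $f$ is orthogonal to $J_3$, there is a solution which equals a constant plus $O(\rho^{-1})$ on each end.
\end{lemma}

\begin{proof}
We start with the second statement. The operator $(\Delta+|A|^2)\,dA$ extends to a Schr\"odinger operator on the conformal compactification of $N$, whose kernel consists of the bounded Jacobi fields. A conformal coordinate $s$ at an end satisfies $|s|\sim\rho^{-1}$. The right-hand side therefore has density $O(|s|^{-\delta})$, which lies in $L^3$. By Proposition~\ref{prop:necks} and the Fredholm alternative, there is a solution in $W^{2,3}\subset C^1$, with a corresponding estimate. Schauder estimates give the bounds on its derivatives.

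For the first statement, solve $\Delta w_0=\chi f$ on each end by \eqref{eq:plane}, with $w_0(0)=0$. On the ends $L_N=\Div(T\nabla\cdot)$ with $T=I+O(\rho^{-2})$. Hence $f-L_N(\chi w_0)=O(\rho^{\delta-4})$. The function $L_N(\chi\log\rho)$, taken on one end, is $O(\rho^{-4})$ and has pairing $2\pi$ with $J_3$. Subtracting a multiple of it makes the remainder orthogonal to $J_3$. By Green's formula, neither subtraction changes the pairings with $J_1,J_2,J_\theta$, since these fields are $O(\rho^{-1})$. Now apply the second statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
The Killing field $x_1\partial_3-x_3\partial_1$ gives a Jacobi field $P$ which equals
$$
x_1+U_k\partial_1U_k=x_1+O(\rho^{-1}\log\rho)
$$
on every end. Let $v=\chi x_1$ on the middle end and $v=0$ elsewhere. As $\nabla U_2=O(\rho^{-3})$, we have $L_\cC v=O(\rho^{-7})$. On that end $J_1,J_2,J_\theta=O(\rho^{-2})$ and $J_3=1$. Green's formula then shows that $L_\cC v$ is orthogonal to all four fields.

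Let $v'$ be the bounded solution of $L_\cC v'=L_\cC v$ from Lemma~\ref{lem:linear}. By averaging, we may take $v'$ odd in $x_1$ and even in $x_2$. Its limits at the ends then vanish. Set $\phi_1=P-v+v'$ and $\phi_2=-S_*\phi_1$. The map $S$ exchanges the outer ends and reverses the vertical direction, so $\phi_2$ has the required expansion. Since $S^2$ is the rotation by $\pi$, we get $S_*\phi_2=-S^2_*\phi_1=\phi_1$.
\end{proof}

\section{The construction}\label{app:construction}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Write $c=m-1+\varepsilon$, with $|\varepsilon|\leq t^{3/4}$. We regard the catenoid of radius $c$ as a displacement of the one of radius $m-1$, so that the underlying manifold does not depend on $\varepsilon$. All objects below are $D_m$-invariant and continuous in $\varepsilon$.

\medskip
\noindent\emph{Step 1: an approximate solution.}
Let $U_{jk}$ be the graph function of the $j$th neck on sheet $k$, and let $U_{jk}=0$ if that neck is not attached to the sheet. Set
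$$
\bar u_k=b_k+\sum_jU_{jk}.
$$
Near a neck attached to sheet $k$, write $\bar u_k=U_{jk}+r_{jk}$. We arrange that $r_{jk}(p_j)=0$ as follows. The conditions for $j=m$ determine $b_1,b_2,b_3$, and by symmetry they then hold for all $j\geq1$. The condition for $(j,k)=(0,1)$ determines the height of the catenoid, and the one for $(0,0)$ determines $b_0$. Here that height is included in $U_{0k}$ only when forming $r_{0k}$, and not in the sum defining $\bar u_k$.

By Lemma~\ref{lem:ends}, $\Delta r_{jk}=O(t^4)$ for $\rho\leq2\sigma/t$. By symmetry, $r_{0k}=O(t^2\rho^2)$. To expand $r_{mk}$, center the coordinates at $p_m$. For $\gamma\neq0$,
$$
\log|z+\gamma/t|=\mathrm{const}+\re\frac{tz}{\gamma}-\frac12\re\frac{t^2z^2}{\gamma^2}+O(t^3\rho^3).
$$
The catenoid has $\gamma=1$, and the other Costa necks have $\gamma=1-\omega^j$. We have $\sum_{j=1}^{m-1}(1-\omega^j)^{-1}=\mu$, and $\kappa:=\frac12\sum_{j=1}^{m-1}(1-\omega^j)^{-2}$ is real. Since $c=2\mu+\varepsilon$, up to errors $O(t^2|\varepsilon|\rho^2+t^3\rho^3)$ we obtain
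\begin{equation}\label{eq:r}
\begin{aligned}
r_{m1}&=(\mu+\varepsilon)tx_1+(\kappa-\mu)t^2\re z^2,\\
r_{m2}&=0,\\
r_{m3}&=\mu tx_1-\kappa t^2\re z^2.
\end{aligned}
\end{equation}
Accordingly we set $(\kappa_1,\kappa_2,\kappa_3)=(\kappa-\mu,0,-\kappa)$.

Define a surface $M_t$ as follows. For $\rho\geq2\sigma/t$, use the graphs $\bar u_k$. For $\rho\leq2\sigma/t$ around $p_0$, displace the catenoid by $\chi r_{0k}$. For $\rho\leq\sigma/t$ around $p_m$, displace $\cC$ by
\begin{equation}\label{eq:wbar}
\bar w=\mu t\phi_1+\chi\bigl(r_{mk}-\mu t|a_k|x_1\bigr).
\end{equation}
On $\sigma/t\leq\rho\leq2\sigma/t$ we have $\bar w-r_{mk}=O(t^2|\log t|)$, and we interpolate there using $\eta(t\rho/\sigma)$. The other necks are obtained by symmetry. From now on, $\cH(w)$ refers to $M_t+w$, and $L$ is its linearization at $0$.

Let $F=\eta(t\rho/\sigma)L_\cC(\chi x_1)$ on the bottom end of the $m$th neck, extended by symmetry and by zero. We claim that
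\begin{equation}\label{eq:error}
\|\cH(0)-t\varepsilon F\|'\leq Ct^2,\qquad\|F\|'\leq C.
\end{equation}
Consider first the region $\rho\leq\sigma/t$ around $p_m$. Since $\bar w=O(t\rho)$, the terms nonlinear in $\bar w$ are $O(t^2\rho^{-2})$. The term $\mu t\phi_1$ is a Jacobi field. The term $t\varepsilon\chi x_1$ on the bottom end produces $t\varepsilon F$, and $F=O(\rho^{-3})$. The rest of $\bar w$ is $\chi$ times a function which is $O(t^2\rho^2)$ and has Laplacian $O(t^4)$. Its image under $L_\cC$ is $O(t^2\rho^{-2})$. The region around $p_0$ is treated in the same way. For $\rho\geq\sigma/t$, the graph functions have gradient $O(\rho^{-1})$ and Laplacian $O(|\log t|\rho^{-4})$. Hence $\rho^{2-\delta}\cH(0)=O(t^{2+\delta}|\log t|)$ there. This proves \eqref{eq:error}.

\medskip
\noindent\emph{Step 2: the linearized equation.}
Fix a smooth variation $Y$ supported in the core of $\cC$, even in $x_2$, with $\int YJ_1\,dx=1$. Place it on the $m$th neck and extend it by symmetry. For a $D_m$-invariant $f$, put
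$$
f'=\eta(t^{1/2}\rho)f,\qquad f''=f-f',\qquad\lambda(f)=\int f'J_1\,dx,
$$
where the integral is over the $m$th neck. Since $J_1=O(\rho^{-1})$, we have $|\lambda(f)|\leq C\|f\|'$. We shall define a linear map $f\mapsto w(f)$ such that
\begin{equation}\label{eq:parametrix}
\|w(f)\|\leq Ct^{-\delta}\|f\|',\qquad\|Lw(f)+\lambda(f)Y-f\|'\leq\frac{C}{|\log t|}\|f\|'.
\end{equation}

On the $m$th neck, $f'-\lambda(f)Y$ is orthogonal to $J_1$ by definition, and to $J_2,J_\theta$ by parity. On the catenoid of radius $m-1$, the function $f'$ is orthogonal to $J_1,J_2$ by rotational symmetry, and $J_\theta=0$. Lemma~\ref{lem:linear}, followed by averaging, gives invariant solutions of
$$
L_Nw'=f'-\lambda(f)Y
$$
on the necks, with $\|w'\|\leq C\|f\|'$.

On each sheet, extend $f''$ by zero and solve $\Delta w_k''=f''$ by \eqref{eq:plane}. These solutions are invariant, by uniqueness. Choose their constants so that $w_k''(p_j)=0$ for $j,k\geq1$, and $w_0''(0)=w_1''(0)=:h_0$. Put $h_j=0$ for $j\geq1$. Then $|h_0|\leq Ct^{-\delta}\|f\|'$. By \eqref{eq:plane} and Schauder estimates, $w''-h_j$ has norm at most $C\|f\|'$ on the region $\rho\leq\sigma/t$ around the $j$th core.

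Choose cutoffs $\chi',\chi''$ which are functions of $\log\rho/|\log t|$. Let $\chi'$ fall from $1$ to $0$ on $[t^{-2/3},t^{-3/4}]$, and let $\chi''$ rise from $0$ to $1$ on $[t^{-1/4},t^{-1/3}]$. Around the $j$th core set
$$
w(f)=\chi'w'+h_jJ_3+\chi''(w''-h_j),
$$
and set $w(f)=w''$ elsewhere. The definitions agree because $J_3=1$ on the sheets. The first bound in \eqref{eq:parametrix} follows.

For the second bound, note that $\chi'f'=f'$ and $\chi''f''=f''$. There are four errors, with the following sizes relative to $\|f\|'$.
\begin{itemize}
\item Derivatives of the cutoffs contribute $O(|\log t|^{-1})$.
\item On the support of $\chi'$, replacing $L_N$ by $L$ contributes $O(t+|\varepsilon|)$.
\item On the support of $\chi''$, replacing $\Delta$ by $L$ contributes $O(t^{1/2})$, since $T=I+O(\rho^{-2})$.
\item The term $h_0LJ_3$ vanishes outside the core, and contributes $O(t^{-\delta}(t+|\varepsilon|))$.
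\end{itemize}
This proves \eqref{eq:parametrix}.

\medskip
\noindent\emph{Step 3: the nonlinear equation.}
Put $\mathcal N(w)=\cH(w)-\cH(0)-Lw$. On the sheets, $\mathcal N(w)$ is the divergence of an expression vanishing to second order in $\nabla w$, and $|\nabla w|\leq C\rho^{\delta-1}\|w\|$. Thus, for $w,\tilde w$ of small norm,
$$
\|\mathcal N(w)-\mathcal N(\tilde w)\|'\leq C(\|w\|+\|\tilde w\|)\|w-\tilde w\|.
$$
By \eqref{eq:error} and \eqref{eq:parametrix}, the map
$$
f\longmapsto f-\cH(w(f))-\lambda(f)Y
$$
is a contraction of the ball $\|f\|'\leq t^{3/2}$ for small $t$. Its fixed point depends continuously on $\varepsilon$ and satisfies
\begin{equation}\label{eq:fixed}
\cH(w(f))=-\lambda(f)Y,\qquad\|f+t\varepsilon F\|'\leq C\Bigl(t^2+\frac{t|\varepsilon|}{|\log t|}\Bigr).
\end{equation}

On the bottom end of $\cC$ we have $J_1=x_1/\rho^2+O(\rho^{-3})$. Green's formula gives $\int J_1L_\cC(\chi x_1)\,dx=2\pi$, so $\lambda(F)\to2\pi$ as $t\to0$. Hence
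$$
\lambda(f)=-(2\pi+o(1))\,t\varepsilon+O(t^2).
$$
This has opposite signs at $\varepsilon=\pm t^{3/4}$. It therefore vanishes for some $\varepsilon$, and necessarily $\varepsilon=O(t)$. For this value, $\Sigma_t=M_t+w(f)$ is minimal.

By \eqref{eq:fixed}, $\|f\|'=O(t^2)$. Thus $w(f)=O(t^{2-\delta}\rho^\delta)$, and elliptic regularity extends this bound to higher derivatives. Properties (i)--(iii) now follow from Lemmas~\ref{lem:ends} and~\ref{lem:tilt}, together with \eqref{eq:r} and \eqref{eq:wbar}. The surface is complete and proper, since outside a compact set it consists of four graphs. On these graphs $|\nabla^2u_k|=O(\rho^{\delta-2})$, so the total curvature is finite.

\medskip
\noindent\emph{Step 4: embeddedness.}
Put $y=tz$. For $|y|\leq2$, the choice of constants in Step 1 gives, up to errors bounded independently of $t$,
$$
u_3=\log\frac{|y^m-1|}{t},\qquad u_2=0,\qquad u_1=-\log\frac{|y^m-1|}{t}+c\log|y|,
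$$
$$
u_0=-c\log|y|+(2c+1)\log t.
$$
Let $\rho'=\min_{j\geq1}|z-p_j|$, so that $|y^m-1|\geq t\rho'/C$. It follows that
$$
u_3-u_2\geq\log\rho'-C,\qquad u_2-u_1\geq\log\rho'-C,\qquad u_1-u_0\geq2c\log|z|-C.
$$
Hence, for a large fixed $R'$, the sheets are strictly ordered over the part of $\{|y|\leq2\}$ outside the disks $|z-p_j|\leq R'$. Over each of these disks, the component containing the core converges smoothly, after translation, to a piece of an embedded neck. By the same inequalities, the vertical distances between this component and the remaining sheets, and between the remaining sheets themselves, tend to infinity. So $\Sigma_t$ is embedded over $\{|y|\leq2\}$.

Each end is a graph of finite total curvature with $\nabla u_k\to0$. Therefore $u_k=A_k\log|z|+O(1)$ at infinity \cite[Proposition 1]{Schoen}. The number $2\pi A_k$ is the vertical flux of the end, which we compute on $\{|y|=2\}$ using (i). This gives
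$$
(A_0,A_1,A_2,A_3)\longrightarrow(1-m,\,-1,\,0,\,m)\qquad\text{as }t\to0.
$$
The limit is strictly increasing, because $m\geq3$. Thus $u_{k+1}>u_k$ both on $\{|y|=2\}$ and near infinity. The maximum principle gives $u_{k+1}>u_k$ on all of $\{|y|\geq2\}$, and $\Sigma_t$ is embedded.
\end{proof}

\end{document}
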